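\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\overline{\Lambda}{}^{N}}

\title[Sharp rates for Moran processes]{Sharp rates for Moran processes on metric strategy spaces: uniform-in-time convergence to the Fleming--Viot equation with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a Moran process with $N$ agents, a compact metric space of strategies, and a continuous frequency-dependent payoff, in the regime where genetic drift survives in the limit. Almi, Durastanti, Morandotti, Orlando, and Solombrino proved that its law converges, along subsequences and on bounded time intervals, to a solution of a Fleming--Viot type equation. We determine the rate of convergence, under the same assumption on the payoff. The estimate holds in the Wasserstein distance built on total variation, and its constants depend neither on the time horizon nor on the strategy space. If the payoff has modulus of continuity $\omega$ and at most $M\le N$ strategies are initially present, the error at all times $t\geq1$ is at most of order $\int_0^1\omega(\min\{M,1/s\}/N)\,\di s$. This order is optimal for every $\omega$ and $M$. For payoffs given by a two-player game, the error at positive times is $O(1/N)$ on any strategy space. The proofs rely on an approximate equation in mild form, smoothing estimates for the neutral semigroup, and an occupation bound for rare strategies.
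\end{abstract}

\maketitle

\section{Introduction}

In population genetics and evolutionary game theory, a large finite population is routinely replaced by a diffusion. The replacement is informative only if its error is small for the observables, the times, and the number of strategies under consideration. This is a real constraint: fixation probabilities involve an infinite time horizon, and in models with a continuum of strategies every agent may initially play a different one.

\medskip
\paragraph{\bf The Moran process and its diffusion limit.}
Let $N$ agents carry strategies in a compact metric space $\Vv$, with empirical distribution $\lambda\in\Pp(\Vv)$. In the Moran process~\cite{Moran}, every $\tau$ units of time a uniformly chosen agent copies the strategy of a second agent. The latter is drawn proportionally to the fitness $1+w(\pi_\lambda(\sigma)-1)$, where $\pi$ is the payoff and $w$ is the intensity of selection. Let $\Lambda^N_t\in\Pp(\Pp(\Vv))$ be the law of the empirical distribution at time $t$.

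Almi, Durastanti, Morandotti, Orlando, and Solombrino \cite[Theorem~3.9]{ADMOS} proved the following. Suppose that $\pi$ is continuous, that the initial laws converge, and that
\begin{equation}\label{e:scaling}
\frac{w}{\tau N}\to\gamma\ge0,\qquad \frac1{\tau N^2}\to\nu>0.
\end{equation}
Then, on a given interval $[0,T]$, a subsequence of $\Lambda^N$ converges pointwise in time to a continuous very weak solution of
\begin{equation}\label{e:pde}
\partial_t\Lambda+\gamma\,\mathrm{div}_\lambda(b(\lambda)\Lambda)=\nu L^*\Lambda .
\end{equation}
Here $b$ is the replicator field and $L$ is the Fleming--Viot operator~\cite{FV}. Their proof is by compactness and gives no rate. For related limits with finitely many strategies, see \cite{ChSo,MoOr}.

\medskip
\paragraph{\bf Our goal: the size of the error.}
We look for an estimate of $\Lambda^N_t-\Lambda_t$ which asks nothing more of $\pi$ and $\Vv$, and which cannot be improved. The usual comparison of generators is not enough for this. It needs several derivatives of the solution to the backward equation, whereas our drift is only continuous and our test functions are only Lipschitz. Moreover, $L$ is degenerate and acts in infinitely many variables.

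\medskip
\paragraph{\bf Novel contribution.}
To describe the results, take $\nu=1$, $\tau=N^{-2}$, and $w=\gamma/N$. Let $\omega$ be a modulus of continuity of $\lambda\mapsto\pi_\lambda$ in total variation. Let $W_\TV$ be the $1$-Wasserstein distance whose ground cost is total variation; it controls the distance $W_1$ used in~\cite{ADMOS}. Suppose that the process and the equation start from the same datum, with at most $M$ strategies. Our main result, Theorem~\ref{t:main}, gives a bound at every $t>0$, and in particular
\begin{equation}\label{e:intro}
\sup_{t\ge1}W_\TV(\Lambda^N_t,\Lambda_t)\le C\int_0^1\omega\Big(\frac{\min\{M,1/s\}}N\Big)\di s .
\end{equation}
The same bound, with $M=N$, holds for an arbitrary initial datum of \eqref{e:pde}, provided the agents are sampled from it. The constant is independent of $\Vv$. The quantity $\min\{M,1/s\}$ is the order of the number of strategies that survive until time $s$, and the frequency of each of them is resolved only up to $1/N$.

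Theorem~\ref{t:sharp} shows that, for $\gamma>0$, the right-hand side of \eqref{e:intro} is the exact order of the worst-case error among payoffs with modulus $\omega$. Theorem~\ref{t:games} gives the order $1/N$ for two-player games, a class which contains all the examples of~\cite{ADMOS}. The table lists the main cases.

\begin{center}
\medskip
\begin{tabular}{|l|l|c|}
\hline
\textbf{Payoff} & \textbf{Strategies} & \textbf{Error for $t\ge1$}\\
\hline\hline
Two-player game & arbitrary & $1/N$\\ \hline
Lipschitz in $\lambda$ & at most $M$ & $(1+\log M)/N$\\ \hline
Lipschitz in $\lambda$ & arbitrary & $(\log N)/N$\\ \hline
$\alpha$-H\"older in $\lambda$, $\alpha<1$ & arbitrary & $N^{-\alpha}$\\ \hline
\end{tabular}
\medskip
\end{center}

As a consequence, under the hypotheses of \cite[Theorem~3.9]{ADMOS} the whole sequence converges, uniformly on $[0,\infty)$ (Corollary~\ref{c:uniform}).

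Let us compare these results with the quantitative literature. Ethier and Norman~\cite{EN} obtained a time-uniform error of order $1/N$ for the neutral two-allele Wright--Fisher model and $C^6$ test functions. Chen, Xiong, Xu, and Zheng~\cite{CXXZ} treated finitely many neutral alleles and $C^4$ test functions, with constants depending on the number of alleles. The closest result with selection is due to Gackou, Guillin, and Personne~\cite{GGP}. They obtain the order $1/N$ for a two-type Moran process with frequency-independent selection and $C^4$ test functions, with constants that grow in time. These works allow mutation or immigration, which are absent from the model of~\cite{ADMOS} and from this paper. Stationary laws of neutral models were approximated by Stein's method in \cite{GRR,GR}. For a deterministic replicator--mutator limit, dimension-dependent Wasserstein rates were recently proved in~\cite{Borghi}. We know of no earlier rate for \eqref{e:pde} with nonsmooth payoffs or on a general strategy space.

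Several of our tools are borrowed. The starting point is the transition function of Ethier and Griffiths~\cite{EG}. Representations of this kind were used in \cite{GRR,GR} to bound derivatives of solutions to Stein equations. Perturbation series and telescoping sums over time steps are classical; for the latter see \cite{EN,GGP}. Uniqueness for the Fleming--Viot martingale problem with selection is also classical, by Dawson's Girsanov transform \cite{Dawson,EK}; see also \cite{ORS}. We include a direct proof of uniqueness for \eqref{e:pde} because we need the representation that it provides.

\medskip
\paragraph{\bf Outline of the paper.}
Section~\ref{s:pre} contains the estimates on the neutral semigroup. The process and the main results are presented in Section~\ref{s:main}, and examples in Section~\ref{s:ex}. In Section~\ref{s:approx} we show that the law of the process satisfies an approximate equation in mild form. The main results are proved in Section~\ref{s:proofs}.

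\section{Preliminaries}\label{s:pre}

\paragraph{\bf Distances and moduli.}
Let $(\Vv,\di)$ be a compact metric space, and give $\Pp:=\Pp(\Vv)$ the weak topology. We write $\Lambda(\phi)=\int\phi\,\di\Lambda$. As in~\cite{ADMOS}, $W_1$ is the $1$-Wasserstein distance on $\Pp(\Pp)$ associated with the norm $\|\mu\|_{\rm BL}=\sup\{\mu(g):\|g\|_\infty+{\rm Lip}(g)\le1\}$.

A \emph{ground metric} $\rho$ on $\Vv$ is either a metric bounded by $1$ that induces the topology of $\Vv$, or the discrete metric. Let $\di_\rho$ be the optimal transport cost on $\Pp$ associated with $\rho$, and let $W_\rho$ be the optimal transport cost on $\Pp(\Pp)$ associated with $\di_\rho$. For the discrete metric we write $\di_\TV$ and $W_\TV$. Thus $\di_\TV(\lambda,\lambda')=\sup_A|\lambda(A)-\lambda'(A)|$ and $W_1\le2W_\TV$. In all cases
\begin{equation}\label{e:dual}
W_\rho(\Lambda,\Lambda')=\sup\{\Lambda(\phi)-\Lambda'(\phi):\ \phi\in C(\Pp),\ |\phi|\le1,\ \phi\text{ is $1$-Lipschitz for }\di_\rho\}.
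\end{equation}
For continuous $\rho$ this is Kantorovich duality. The discrete case follows by using $\rho_j=\min\{j\di,1\}$, since on a compact space optimal costs converge along increasing sequences of continuous costs.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(1)=1$. It is subadditive and satisfies
\begin{equation}\label{e:omega}
\omega(x)\ge x\quad(0\le x\le1),\qquad \omega(y)\le\omega(x)(1+y/x)\quad(x>0,\ y\ge0).
\end{equation}
For $\phi\in C(\Pp)$ we set
\[
\|\phi\|_{\omega,\rho}=\|\phi\|_\infty+\sup_{\lambda\ne\lambda'}\frac{|\phi(\lambda)-\phi(\lambda')|}{\omega(\di_\rho(\lambda,\lambda'))},
\]
and we write $\|\phi\|_\omega$ when $\rho$ is discrete.

\medskip
\paragraph{\bf The payoff.}
Throughout the paper $(\sigma,\lambda)\mapsto\pi_\lambda(\sigma)$ is continuous on $\Vv\times\Pp$. By uniform continuity there are $K\ge1$ and a modulus $\omega$ such that
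\begin{equation}\label{e:pi}
|\pi_\lambda(\sigma)|\le K,\qquad|\pi_\lambda(\sigma)-\pi_{\lambda'}(\sigma)|\le K\omega(\di_\TV(\lambda,\lambda')).
\end{equation}
We set $h_\lambda=\pi_\lambda-\lambda(\pi_\lambda)$ and $b(\lambda)=h_\lambda\lambda$. We shall also refer to the condition
\begin{equation}\label{e:pirho}
|\pi_\lambda(\sigma)-\pi_{\lambda'}(\sigma')|\le2K\rho(\sigma,\sigma')+K\omega(\di_\rho(\lambda,\lambda')),
\end{equation}
which follows from \eqref{e:pi} when $\rho$ is discrete.

Replacing $(t,\tau,\gamma)$ by $(\nu t,\nu\tau,\gamma/\nu)$, we assume from now on that $\nu=1$. Unless otherwise indicated, \emph{the positive constants $C$, $c$, and $N_0$ depend only on $\gamma$ and $K$}.

\medskip
\paragraph{\bf The neutral semigroup.}
Let $\mathcal A$ be the algebra generated by the functions $\lambda\mapsto\lambda(g)$ with $g$ Lipschitz. It is dense in $C(\Pp)$. Set
\[
L\psi(\lambda)=\frac12\iint D^2\psi(\lambda)[\delta_\sigma-\delta_{\sigma'},\delta_\sigma-\delta_{\sigma'}]\,\di\lambda(\sigma)\,\di\lambda(\sigma').
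\]
Let $(n_r)_{r>0}$ be the pure death process that enters from infinity and jumps from $n$ to $n-1$ at rate $n(n-1)$. Given $n\geq1$ and $\lambda\in\Pp$, let
\[
X=\sum_{i=1}^n\theta_i\delta_{x_i},
\]
where the $x_i$ are i.i.d.\ with law $\lambda$, and $(\theta_1,\dots,\theta_n)$ is uniform on the simplex and independent of them. For bounded Borel $\phi$ define
\begin{align}
P_r\phi(\lambda)&=\sum_{n\ge1}\PP(n_r=n)\,\E[\phi(X)],\label{e:P}\\
B_r\phi(\lambda)&=\sum_{n\ge1}\PP(n_r=n)\,\E\Big[\phi(X)\sum_{i=1}^nh_\lambda(x_i)\Big].\label{e:B}
\end{align}
We use the following result of Ethier and Griffiths \cite[Theorem~1.1]{EG}, with mutation rate zero and time running twice as fast: \emph{formula \eqref{e:P} gives the transition semigroup of the Fleming--Viot process with generator $L$}. This is a strongly continuous Markov semigroup on $C(\Pp)$, and its generator extends $L|_{\mathcal A}$; see~\cite{EK}.

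The next lemma records standard bounds on the death process.

\begin{lemma}\label{l:death}
For integers $k\ge1$ we have $\PP(n_r>k)\le e^{2-kr}$, and $\PP(n_r\le k)\le4/k$ if $kr\le1/2$. In particular, $\E n_r^p\le C_p(r\wedge1)^{-p}$ for $p>0$.
\end{lemma}

\begin{proof}
The hitting time $\zeta$ of $k$ is a sum of independent exponential variables with rates $j(j-1)$, $j>k$. Hence $\E\zeta=1/k$, ${\rm Var}\,\zeta\le k^{-3}$, and $\E e^{k\zeta}=\prod_{j>k}(1-\frac k{j(j-1)})^{-1}\le e^2$. The claims follow from the inequalities of Markov and Chebyshev.
\end{proof}

By Lemma~\ref{l:death} we may differentiate \eqref{e:P} term by term. We find that $B_r\phi(\lambda)$ is the derivative of $u\mapsto P_r\phi(\lambda+ub(\lambda))$ at $u=0$. Together with the Cauchy--Schwarz inequality in \eqref{e:B}, this gives
\begin{equation}\label{e:Bsup}
B_{r+s}=B_rP_s,\qquad\|B_r\phi\|_\infty\le C(r\wedge1)^{-1/2}\|\phi\|_\infty .
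\end{equation}
Both $P_r$ and $B_r$ act on $C(\Pp)$ and are continuous in $r>0$ for the operator norm.

\begin{lemma}\label{l:modulus}
Assume \eqref{e:pirho}. For $0<r\le4$,
\[
\|P_r\phi\|_{\omega,\rho}\le\|\phi\|_{\omega,\rho},\qquad
\|B_r\phi\|_{\omega,\rho}\le Cr^{-1/2}\|\phi\|_{\omega,\rho},\qquad
\|P_r\phi\|_{\omega}\le Cr^{-1}\|\phi\|_\infty .
\]
\end{lemma}

\begin{proof}
Fix $n$ and $\lambda\neq\lambda'$, and put $\beta=\di_\rho(\lambda,\lambda')$. Let $(x_i,x_i')$ be i.i.d.\ optimal couplings of $\lambda$ and $\lambda'$, and build $X,X'$ with the same weights. Then $\di_\rho(X,X')\le\sum_i\theta_i\rho(x_i,x_i')$, and the first bound follows from Jensen's inequality. For the discrete metric, $\PP(X\ne X')\le n\beta\le n\omega(\beta)$, which gives the third bound.

For the second bound let $\|\phi\|_{\omega,\rho}\le1$. We first make an observation. Let $(y_i,y_i',\zeta_i)$ be i.i.d.\ triples, independent of the weights, with $\E\rho(y_i,y_i')\le\beta$, $\E\zeta_i=0$, and $|\zeta_i|\le1$. Then the corresponding measures $Y,Y'$ satisfy
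\begin{equation}\label{e:star}
\E\Big[|\phi(Y)-\phi(Y')|\,\Big|\sum_i\zeta_i\Big|\Big]\le3\sqrt n\,\omega(\beta).
\end{equation}
Indeed, $|\phi(Y)-\phi(Y')|\le\omega(\beta)(1+\beta^{-1}\sum_j\theta_j\rho(y_j,y_j'))$ by \eqref{e:omega}. Moreover $\E|\sum_i\zeta_i|\le\sqrt n$ and, separating the term $i=j$, $\E[\rho(y_j,y_j')|\sum_i\zeta_i|]\le\beta(1+\sqrt n)$.

Put $g_i=\pi_\lambda(x_i)-\pi_\lambda(x_i')$ and $g_i'=\pi_\lambda(x_i')-\pi_{\lambda'}(x_i')$. The difference between the $n$-th expectations in \eqref{e:B} at $\lambda$ and at $\lambda'$ is
\[
\E\Big[(\phi(X)-\phi(X'))\sum_ih_\lambda(x_i)\Big]
+\E\Big[\phi(X')\sum_i(g_i'-\E g_i')\Big]
+\E\Big[\phi(X')\sum_i(g_i-\E g_i)\Big].
\]
The first term is bounded by $C\sqrt n\,\omega(\beta)$ by \eqref{e:star}. So is the second, because $|g_i'|\le K\omega(\beta)$.

In the third term we treat $g_i^+$ and $g_i^-$ separately. Attach independently to each pair $(x_i,x_i')$ a Bernoulli variable $\xi_i$ with conditional mean $g_i^\pm/(2K)\le\rho(x_i,x_i')$. Then $p:=\E\xi_i\le\beta$, and we have to bound $\E[\phi(X')\sum_i(\xi_i-p)]$. We may assume $p<1$. Set $y_i=x_i'$ if $\xi_i=0$. If $\xi_i=1$, let $y_i$ be a fresh sample from the law of $x_i'$ given $\xi_i=0$. Then $y_i$ is independent of $\xi_i$, and $\E\rho(y_i,x_i')\le\beta$. Hence
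\[
\E\Big[\phi(X')\sum_i(\xi_i-p)\Big]=\E\Big[(\phi(X')-\phi(Y))\sum_i(\xi_i-p)\Big],
\]
and \eqref{e:star} applies. We conclude by averaging over $n=n_r$.
\end{proof}

\paragraph{\bf Derivatives on finite simplices.}
Let $U\subset\Vv$ be finite and $\Delta=\Pp(U)$. The restrictions of $P_r\phi$ and $B_r\phi$ to $\Delta$ depend only on $\phi|_\Delta$. For $\lambda\in\Delta$ and a signed measure $v$ on $U$ with zero mass, put
\[
|v|=\sum_{a\in U}|v_a|,\qquad|v|_\lambda^2=\sum_{a:\,v_a\neq0}\frac{v_a^2}{\lambda_a}\in[0,\infty].
\]
Let $|\phi|_0=\sup_\Delta|\phi|$. For $j\ge1$, let $|\phi|_j$ be the Lipschitz constant of $D^{j-1}\phi$ on $\Delta$, all norms being induced by $|\cdot|$.

\begin{lemma}\label{l:der}
For $0<r\le4$ the function $P_r\phi$ is smooth on $\Delta$, and for $0\le j\le k\le5$
\[
|D^kP_r\phi(\lambda)[v_1,\dots,v_k]|\le C|\phi|_j\prod_{i\le j}|v_i|\cdot\min\Big\{\prod_{i>j}\frac{|v_i|}{r},\ \prod_{i>j}\frac{|v_i|_\lambda}{\sqrt r}\Big\}.
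\]
\end{lemma}

\begin{proof}
The $n$-th expectation in \eqref{e:P} is the polynomial $\int f\,\di\lambda^{\otimes n}$, where $f(x)=\E\phi(\sum_i\theta_i\delta_{x_i})$ is symmetric. Its $k$-th derivative vanishes if $n<k$. Otherwise, with $(n)_j=n(n-1)\cdots(n-j+1)$, it equals
\begin{equation}\label{e:der}
(n-j)_{k-j}\int g\,\di(v_{j+1}\otimes\dots\otimes v_k\otimes\lambda^{\otimes(n-k)}),\qquad g:=(n)_j\int f\,\di(v_1\otimes\dots\otimes v_j).
\end{equation}
Here $g$ is a symmetric function of $n-j$ variables.

We claim that $|g|\le|\phi|_j\prod_{i\le j}|v_i|$. By homogeneity and convexity it suffices to consider $v_i=\delta_{a_i}-\delta_{a_i'}$. The integral defining $g$ is then the mean of a $j$-th order difference of $\phi$ with increments $\theta_iv_i$. The claim follows from $\E[\theta_1\cdots\theta_j]\le n^{-j}$.

The first bound in the minimum now follows from \eqref{e:der} and Lemma~\ref{l:death}. The same argument with $j=0$ and any $k$ proves smoothness. For the second bound write $v_i=q_i\lambda$ for $i>j$, so that $\lambda(q_i)=0$ and $\lambda(q_i^2)=|v_i|_\lambda^2$. By symmetry, \eqref{e:der} equals
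\[
\E\Big[g(x_1,\dots,x_{n-j})\sum q_{j+1}(x_{l_{j+1}})\cdots q_k(x_{l_k})\Big],
\]
the sum being over tuples of distinct indices. Two summands are orthogonal unless they use the same set of indices. The $L^2$ norm of the sum is therefore at most $((k-j)!\,n^{k-j})^{1/2}\prod_{i>j}|v_i|_\lambda$, and we conclude by Lemma~\ref{l:death}.
\end{proof}

\begin{corollary}\label{c:time}
Let $U$ have $m$ points, let $\phi$ be $1$-Lipschitz for $\di_\TV$, and put $\kappa_r=\min\{\sqrt{m/r},1/r\}$. On $\Delta$, for $0<r\le4$, we have $\partial_rP_r\phi=LP_r\phi$ and
\[
|B_r\phi|\le C,\qquad|\partial_rP_r\phi|\le C\kappa_r,\qquad|\partial_r^2P_r\phi|\le C\kappa_r^3,\qquad|\partial_rB_r\phi|\le Cr^{-1/2}\kappa_r .
\]
\end{corollary}

\begin{proof}
Polynomials are dense in $C^2(\Delta)$, so the generator of $P_r$ on $C(\Delta)$ agrees with $L$ on $C^2(\Delta)$. With $\psi=LP_{r/2}\phi$, it follows that
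\[
\partial_rP_r\phi=LP_r\phi,\qquad\partial_r^2P_r\phi=LP_{r/2}\psi,\qquad\partial_rB_r\phi=B_{r/2}\psi .
\]
Summing over the support of $\lambda$, we have $\sum_{a,a'}\lambda_a\lambda_{a'}|\delta_a-\delta_{a'}|_\lambda^p\le2m^{p/2}$ for $p=1,2$. Lemma~\ref{l:der} with $k=2$ thus gives $|LP_r\phi|\le C\kappa_r$ (take $j=1$) and $|LP_r\psi|\le C\kappa_r^2|\psi|_0$ (take $j=0$). With \eqref{e:Bsup}, this proves the last three bounds. The first is Lemma~\ref{l:der} with $j=k=1$.
\end{proof}

\section{The time-discrete process and main results}\label{s:main}

\subsection{Time-discrete process}
Let $\Pp_N\subset\Pp$ be the set of empirical measures of $N$ points. We measure the deviation of the parameters from their limits in \eqref{e:scaling} by
\[
\eta:=\Big|\frac w{\tau N}-\gamma\Big|+\Big|\frac1{\tau N^2}-1\Big|.
\]
We always assume that $\eta\le1/2$ and that $N\ge N_0$, with $N_0$ large. Then $\frac23\le\tau N^2\le2$ and $0\le w\le C/N$. In particular, the fitness $F_\lambda=1+w(\pi_\lambda-1)$ is positive, and its mean $\overline F_\lambda=\lambda(F_\lambda)$ satisfies $|\overline F_\lambda-1|\le C/N$.

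The empirical distribution after $j$ steps is a Markov chain $(\mu_j)_{j\ge0}$ on $\Pp_N$, with transition operator
\begin{equation}\label{e:Q}
Q\psi(\lambda)=\sum_{a,a'\in{\rm spt}\,\lambda}\lambda_a\lambda_{a'}\Big(1+\frac{w\,h_\lambda(a)}{\overline F_\lambda}\Big)\psi\Big(\lambda+\frac{\delta_a-\delta_{a'}}N\Big).
\end{equation}
The number $m_j$ of atoms of $\mu_j$ is nonincreasing in $j$. Following~\cite{ADMOS}, $\Lambda^N_t$ is the law at time $t$ of the affine interpolation of $j\tau\mapsto\mu_j$, and $\bL_t$ is the law of $\mu_{\lfloor t/\tau\rfloor}$. Clearly
\begin{equation}\label{e:interp}
W_\TV(\Lambda^N_t,\bL_t)\le1/N.
\end{equation}

\paragraph{\bf Initial conditions.}
We consider two ways of matching the process with the initial datum $\Lambda_0$ of the equation.
\begin{itemize}
\item[(I1)] $\Lambda_0=\Lambda_0^N$, and $m_0\le M$ almost surely, for some $M\in\{1,\dots,N\}$.
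\item[(I2)] $\Lambda_0\in\Pp(\Pp)$ is arbitrary. One draws $\lambda$ from $\Lambda_0$, and then draws the $N$ initial strategies independently from $\lambda$. In this case we set $M=N$.
\end{itemize}
In both cases we define
\[
\eps_t:=\frac1N\min\Big\{M,\frac1{t\wedge1}\Big\}+\eta,\qquad\mathcal E:=\int_0^1\omega(\eps_s)\,\di s .
\]

\subsection{Notion of solution and main results}
We use the notion of solution of \cite[Definitions~3.6 and~3.7]{ADMOS}, for continuous curves. As there, the class $C^2$ refers to differentiation along $\Pp$ with respect to $\|\cdot\|_{\rm BL}$. It contains $\mathcal A$.

\begin{definition}
A weakly continuous curve $\Lambda\colon[0,T]\to\Pp(\Pp)$ is a \emph{very weak solution} of \eqref{e:pde} if, for all $\psi\in C^2([0,T]\times\Pp)$,
\[
\Lambda_T(\psi(T,\cdot))-\Lambda_0(\psi(0,\cdot))=\int_0^T\Lambda_t\big(\partial_t\psi+\gamma D\psi[b]+L\psi\big)\,\di t .
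\]
A curve on $[0,\infty)$ is a solution if it is one on every $[0,T]$.
\end{definition}

\begin{theorem}\label{t:well}
For every $\Lambda_0\in\Pp(\Pp)$ there is exactly one very weak solution $\Lambda$ on $[0,\infty)$ starting from $\Lambda_0$. If \eqref{e:pirho} holds, any two solutions satisfy
\[
W_\rho(\Lambda_t,\Lambda_t')\le Ce^{Ct}\omega\big(W_\rho(\Lambda_0,\Lambda_0')\big).
\]
\end{theorem}

From now on $\Lambda$ denotes this solution. The following is our main result.

\begin{theorem}\label{t:main}
Let $\pi$ be continuous, with $K$ and $\omega$ as in \eqref{e:pi}, and assume {\rm(I1)} or {\rm(I2)}. Then, for every $t>0$,
\begin{equation}\label{e:main}
W_\TV(\Lambda^N_t,\Lambda_t)\le C\Big(\eps_t+\frac1{\sqrt{t\wedge1}}\int_0^{t\wedge1}\omega(\eps_s)\,\di s\Big),
\end{equation}
where $C$ depends only on $\gamma$ and $K$. In particular, $\sup_{t\ge1}W_\TV(\Lambda^N_t,\Lambda_t)\le C\mathcal E$.
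\end{theorem}

\begin{theorem}\label{t:games}
Let $\pi_\lambda(\sigma)=\int J(\sigma,\sigma')\,\di\lambda(\sigma')$, with $J$ continuous and $|J|\le K/2$. Assume {\rm(I1)} or {\rm(I2)}. For every $t_0>0$ there is $C_{t_0}$, depending only on $t_0$, $\gamma$, and $K$, such that
\[
\sup_{t\ge t_0}W_\TV(\Lambda^N_t,\Lambda_t)\le C_{t_0}\Big(\frac1N+\eta\Big).
\]
\end{theorem}

The next result shows that both terms in \eqref{e:main} are needed, even for the distance $W_1$.

\begin{theorem}\label{t:sharp}
Let $\gamma>0$, $K=1$, $\eta=0$, and $2\le M\le N$. Let $\Vv=\{1,\dots,M\}$ carry the discrete metric. Let $\Lambda_0=\Lambda^N_0=\delta_{\lambda^0}$, where $\lambda^0\in\Pp_N$ has all its weights in $[\frac1{2M},\frac2M]$. There are $A,t_1,c>0$, depending only on $\gamma$, such that the following hold.
\begin{itemize}
\item[(i)] For every continuous payoff with $|\pi|\le1$ and every $t\in\tau\mathbb N\cap[A/N,t_1]$, we have $W_1(\Lambda^N_t,\Lambda_t)\ge c\,\eps_t$.
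\item[(ii)] For every modulus $\omega$ there is a payoff satisfying \eqref{e:pi} such that $W_1(\Lambda^N_t,\Lambda_t)\ge c\,\mathcal E$ for all $t\ge1$.
\end{itemize}
\end{theorem}

Finally, we return to the hypotheses of \cite[Theorem~3.9]{ADMOS}.

\begin{corollary}\label{c:uniform}
Let $\pi$ be continuous. Along any sequence with $N\to\infty$, $\eta\to0$, and $W_1(\Lambda^N_0,\Lambda_0)\to0$, we have $\sup_{t\ge0}W_1(\Lambda^N_t,\Lambda_t)\to0$.
\end{corollary}

\subsection{Remarks on the statements}

\paragraph{\bf Other initial data.}
For arbitrary $\Lambda_0^N$ and $\Lambda_0$, Theorems~\ref{t:well} and~\ref{t:main} bound $W_\rho(\Lambda^N_t,\Lambda_t)$ by the right-hand side of \eqref{e:main}, with $M=N$, plus $Ce^{Ct}\omega(W_\rho(\Lambda^N_0,\Lambda_0))$. This requires \eqref{e:pirho}. Every continuous payoff satisfies that condition, for suitable $K$ and $\omega$, with
\[
\rho(\sigma,\sigma')=\max\Big\{\di(\sigma,\sigma')\wedge1,\ \frac1{2K}\sup_\lambda|\pi_\lambda(\sigma)-\pi_\lambda(\sigma')|\Big\}.
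\]

\paragraph{\bf Scope.}
The payoff in Theorem~\ref{t:sharp}(ii) depends on $N$. Optimality is thus meant over the class \eqref{e:pi}, and particular payoffs can do better, as Theorem~\ref{t:games} shows. We do not treat the regimes of~\cite{ADMOS} with $\nu=0$, in which continuity of $\pi$ does not even give uniqueness. For instance, the replicator equation $\dot x=x(1-x)|x-\frac12|^{1/2}$ has several solutions starting from $\frac12$.

\section{Examples and applications}\label{s:ex}

In this section $\tau=N^{-2}$ and $w=\gamma/N$, so that $\eta=0$.

\subsection{Mixed strategies and spin systems}
In \cite[Section~4]{ADMOS}, mixed strategies over a compact space $U$ correspond to $\Vv=\Pp(U)$ and $J(\sigma,\sigma')=\iint J_0\,\di\sigma\,\di\sigma'$, with $J_0$ continuous on $U\times U$. The spin model corresponds to $\Vv=\mathbb S^1$ and $J(\sigma,\sigma')=\sigma\cdot\sigma'$. In both cases Theorem~\ref{t:games} gives an error $O(1/N)$ on $[t_0,\infty)$.

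Under (I2) the restriction to positive times is necessary. If $\Lambda_0=\delta_\lambda$ with $\lambda$ nonatomic, then $W_\TV(\Lambda^N_0,\Lambda_0)=1$. If $\lambda$ is the Lebesgue measure on $[0,1]^d$, even $W_1(\Lambda_0^N,\Lambda_0)$ is at least of order $N^{-1/d}$. This dimension-dependent error is not seen at any fixed positive time.

\subsection{Finitely many strategies}
Let $\Vv$ have $M\le N$ points, let $\pi$ be Lipschitz, and assume (I1). Since $\int_0^1\min\{M,1/s\}\,\di s=1+\log M$, Theorem~\ref{t:main} gives
\[
\sup_{t\ge0}W_\TV(\Lambda^N_t,\Lambda_t)\le\frac{CM}N,\qquad\sup_{t\ge1}W_\TV(\Lambda^N_t,\Lambda_t)\le\frac{C(1+\log M)}N .
\]
For $M=2$ this is a bound of order $1/N$ for the Kimura equation, valid for all times and all Lipschitz observables. If instead $\omega(x)=x^\alpha$ with $0<\alpha<1$, then $N^{-\alpha}\le\mathcal E\le N^{-\alpha}/(1-\alpha)$ for every $M$.

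\subsection{Fixation probabilities}
By Lemma~\ref{l:atoms} below, the chain is eventually absorbed in a Dirac mass. Let $f^N\in\Pp$ be the law of the surviving strategy. By the uniformity in Corollary~\ref{c:uniform}, every solution $\Lambda_t$ converges as $t\to\infty$ to the law of $\delta_\sigma$, where $\sigma$ has some law $f\in\Pp$. The distance $W_\TV$ is weakly lower semicontinuous by \eqref{e:dual}. Hence, under (I1) or (I2),
\[
\di_\TV(f^N,f)\le C\mathcal E,
\]
and $\di_\TV(f^N,f)\le C/N$ for two-player games.

\section{Approximate equation}\label{s:approx}

The aim of this section is to estimate the amount by which $\bL$ fails to solve the mild form of \eqref{e:pde}, namely
\[
R_t(\phi):=\bL_t(\phi)-\Lambda_0(P_t\phi)-\gamma\int_0^t\bL_s(B_{t-s}\phi)\,\di s .
\]

\begin{theorem}\label{t:approx}
Assume {\rm(I1)} or {\rm(I2)}, and let $0<t\le4$. If $\phi$ is Borel and $1$-Lipschitz for $\di_\TV$, then $|R_t(\phi)|\le C\eps_t$.
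\end{theorem}

The proof requires three lemmas. The first two concern the frequency $x_j=\mu_j(\{a\})$ of a single strategy $a$. Given $\mu_j=\lambda$ with $\lambda_a=x$, this frequency moves by $\pm1/N$ with probabilities
\[
p_+=x(1-x)\big(1+wh_\lambda(a)/\overline F_\lambda\big),\qquad p_-=x\big(1-x-xwh_\lambda(a)/\overline F_\lambda\big).
\]
Since $|h_\lambda(a)|\le2K(1-x)$, we have
\begin{equation}\label{e:ppm}
|p_\pm-x(1-x)|\le\frac CN\,x(1-x).
\end{equation}

\begin{lemma}\label{l:atoms}
For every initial law and every $j\ge1$,
\[
\E m_j\le C(1+N^2/j),\qquad\PP(m_j>1)\le Ce^{-cj/N^2}.
\]
\end{lemma}

\begin{proof}
We may assume that $\mu_0$ is deterministic. Let $V_\beta(x)=1-(1-x/\beta)_+^2$ for $1/N\le\beta\le c_0$, with $c_0\le1/3$ to be chosen. The function $V_\beta$ is concave, $0\le V_\beta'\le2/\beta$, and $V_\beta''=-2/\beta^2$ on $(0,\beta)$.

Suppose that $\frac1N\le x\le\beta+\frac1{2N}$. Then the centered second difference of $V_\beta$ at $x$, with step $1/N$, is at most $-1/(4N^2\beta^2)$. Also $p_-\ge x/4$. By \eqref{e:ppm}, the conditional mean of $V_\beta(x_{j+1})-V_\beta(x)$ is at most
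\[
-\frac x{16N^2\beta^2}+\frac{Cx}{N^2\beta}\le-\frac x{32N^2\beta^2},
\]
provided $c_0$ is small. Put $\beta'=\beta+1/(64N^2)$. Since $|\partial_\beta V_\beta(x)|\le2x/\beta^2$, we obtain
\[
\E[V_\beta(x_{j+1})\mid\mu_j]\le V_{\beta'}(x_j).
\]
This inequality also holds if $x_j=0$, and if $x_j>\beta+\frac1{2N}$, where the right-hand side is $1$. Iterating from $\beta=1/N$, we get for $j\le cN^2$
\[
\PP(x_j>0)=\E V_{1/N}(x_j)\le V_{1/N+j/(64N^2)}(x_0)\le128\,x_0N^2/j .
\]
We sum over the atoms of $\mu_0$. Since $m_j$ is nonincreasing, the first bound follows.

For the second bound, use \eqref{e:ppm} to choose $C_1$ with $p_\pm\le e^{C_1/N}p_\mp$. Define
\[
u_l=e^{-C_1l/N}\log(N/l),\qquad\Psi(i)=\sum_{l=1}^iu_l\quad(0\le i\le N).
\]
Then $\Psi$ is nondecreasing and $0\le\Psi\le N$. Let $y_j=N\min\{x_j,1-x_j\}$. If $y_j=i\ge1$ and $x_j\le1/2$, the conditional mean increment of $\Psi(y_j)$ is at most
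\[
p_+u_{i+1}-p_-u_i\le-p_-e^{-C_1}\log(1+1/i)\le-c/N .
\]
The case $x_j>1/2$ is symmetric. Hence, from any state, $x_j$ reaches $\{0,1\}$ in at most $CN^2$ steps on average.

Apply this to each atom of $\mu_{N^2}$. Since $\E m_{N^2}\le C$, the mean number of steps until $m_j=1$ is at most $CN^2$, uniformly in the initial state. Markov's inequality and the Markov property give the exponential tail.
\end{proof}

The derivatives of $P_r\phi$ are large in the directions of rare strategies. The next lemma controls their cumulative effect. Let
\[
\chi(y)=\frac1{\sqrt y\,(1+y)},\qquad G(y)=\int_0^y\chi=2\arctan\sqrt y<4 .
\]
The function $\chi$ is decreasing, and $\chi(y)\le\min\{y^{-1/2},y^{-3/2}\}\le2\chi(y)$.

\begin{lemma}\label{l:occ}
For integers $0\le j_0\le k\le4/\tau$,
\[
\sum_{j=j_0}^{k-1}\E\sum_{a\in{\rm spt}\,\mu_j}\mu_j(\{a\})\,\chi\big((k-j)\mu_j(\{a\})\big)\le C\,\E m_{j_0}.
\]
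\end{lemma}

\begin{proof}
Condition on $\mu_{j_0}$ and fix one of its atoms. We interpret $x\chi(lx)$ as $0$ at $x=0$. By \eqref{e:ppm}, $z_j=(1+C/N^2)^{-j}x_j$ is a supermartingale for a suitable $C$. For $j\le k$ we have $cx_j\le z_j\le x_j$.

Let $l=k-j\ge1$. Since $G$ is concave and increasing,
\[
\E G((l-1)z_{j+1})\le\E G((l-1)z_j)\le\E G(lz_j)-\E[z_j\chi(lz_j)].
\]
Summing over $j$ gives $\sum_j\E[z_j\chi((k-j)z_j)]\le4$. Finally, $x_j\chi(lx_j)\le Cz_j\chi(lz_j)$, and we sum over the atoms of $\mu_{j_0}$.
\end{proof}

\begin{lemma}\label{l:step}
Let $\phi$ be as in Theorem~\ref{t:approx}, let $\lambda\in\Pp_N$ have $m$ atoms, and let $\tau\le r\le4-\tau$. The one-step error
\[
E_r(\lambda):=QP_r\phi(\lambda)-P_{r+\tau}\phi(\lambda)-\gamma\int_r^{r+\tau}B_u\phi(\lambda)\,\di u
\]
satisfies both of the following bounds:
\begin{align}
|E_r(\lambda)|&\le C\Big(\eta+\frac1N\Big)\frac\tau r+\frac{C\tau^2}{r^3},\label{e:far}\\
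|E_r(\lambda)|&\le C\Big(\eta+\frac1N\Big)\tau\sqrt{\frac mr}+\frac CN\sum_{a\in{\rm spt}\,\lambda}\lambda_a\chi\Big(\frac{r\lambda_a}\tau\Big)+\frac CN\chi\Big(\frac r{\tau m}\Big).\label{e:near}
\end{align}
\end{lemma}

\begin{proof}
We work on $\Delta=\Pp({\rm spt}\,\lambda)$ and put $\psi=P_r\phi$. For atoms $a\ne a'$, let
\[
v=\delta_a-\delta_{a'},\qquad y_{aa'}=r\max\{r,\min\{\lambda_a,\lambda_{a'}\}\}.
\]
All weights of $\lambda$ are at least $1/N$, so $\lambda\pm sv/N\ge(1-s)\lambda$ for $0\le s<1$. Lemma~\ref{l:der} with $j=1$ gives
\[
|D^k\psi(\lambda\pm sv/N)[v,\dots,v]|\le C\big((1-s)y_{aa'}\big)^{-(k-1)/2},\qquad k=2,4 .
\]
The singularity at $s=1$ is absorbed by the weight $(1-s)^{k-1}$ in the integral remainder of Taylor's formula. Therefore
\begin{equation}\label{e:T1}
\Big|\psi\Big(\lambda+\frac vN\Big)-\psi(\lambda)-\frac{D\psi(\lambda)[v]}N\Big|\le CN^{-2}y_{aa'}^{-1/2}.
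\end{equation}
In a centered difference the odd orders cancel. Using the remainder of order $2$ or of order $4$, we get
\begin{multline}\label{e:T2}
\Big|\psi\Big(\lambda+\frac vN\Big)+\psi\Big(\lambda-\frac vN\Big)-2\psi(\lambda)-\frac{D^2\psi(\lambda)[v,v]}{N^2}\Big|\\
\le C\min\{N^{-2}y_{aa'}^{-1/2},N^{-4}y_{aa'}^{-3/2}\}\le\frac CN\chi\Big(\frac{y_{aa'}}\tau\Big).
\end{multline}

The weights $\lambda_a\lambda_{a'}$ in \eqref{e:Q} are symmetric, so \eqref{e:T2} applies to the part of $Q\psi-\psi$ without $w$. To the other part we apply \eqref{e:T1}, together with
\[
\sum_{a,a'}\lambda_a\lambda_{a'}h_\lambda(a)(\delta_a-\delta_{a'})=b(\lambda),\qquad\sum_{a\ne a'}\lambda_a\lambda_{a'}y_{aa'}^{-1/2}\le2\kappa_r .
\]
At the point $\lambda$ this yields
\[
\Big|Q\psi-\psi-\frac{L\psi}{N^2}-\frac{w\,B_r\phi}{N\overline F_\lambda}\Big|\le\frac{C\tau\kappa_r}N+\frac CN\sum_{a\ne a'}\lambda_a\lambda_{a'}\chi\Big(\frac{y_{aa'}}\tau\Big).
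\]
Next, $|N^{-2}-\tau|\le\eta\tau$ and $|w/(N\overline F_\lambda)-\gamma\tau|\le C\tau(\eta+1/N)$. By Corollary~\ref{c:time} and $r\ge\tau$,
\[
|P_{r+\tau}\phi-\psi-\tau L\psi|\le C\min\{\tau\kappa_r,\tau^2\kappa_r^3\},\qquad\Big|\int_r^{r+\tau}B_u\phi\,\di u-\tau B_r\phi\Big|\le\frac{C\tau\kappa_r}N .
\]
We also have $|L\psi|+|B_r\phi|\le C\kappa_r$, since $\kappa_r\ge1/4$. Altogether,
\[
|E_r(\lambda)|\le C\Big(\eta+\frac1N\Big)\tau\kappa_r+\frac CN\sum_{a\ne a'}\lambda_a\lambda_{a'}\chi\Big(\frac{y_{aa'}}\tau\Big)+C\min\{\tau\kappa_r,\tau^2\kappa_r^3\}.
\]
To get \eqref{e:far}, use $\kappa_r\le1/r$ and $y_{aa'}\ge r^2$. To get \eqref{e:near}, use $\kappa_r\le\sqrt{m/r}$ and $\chi(y_{aa'}/\tau)\le\chi(r\lambda_a/\tau)+\chi(r\lambda_{a'}/\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
Assume first (I1). Let $k=\max\{\lfloor t/\tau\rfloor-1,0\}$ and $u=t-k\tau<2\tau$. For $j<k$ put $r_j=t-(j+1)\tau$, so that $r_j\ge(k-j)\tau$. By the Markov property,
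\begin{equation}\label{e:tele}
R_t(\phi)=\sum_{j=0}^{k-1}\E E_{r_j}(\mu_j)+\Big[\bL_t(\phi)-\E P_u\phi(\mu_k)-\gamma\int_{k\tau}^t\bL_s(B_{t-s}\phi)\,\di s\Big].
\end{equation}
Set $j_0=0$ if $Mt\le1$, and $j_0=\lfloor k/2\rfloor$ otherwise. In the second case $t>1/N$, and so $t/4\le j_0\tau\le t/2$. By Lemma~\ref{l:atoms}, in both cases
\begin{equation}\label{e:mj0}
\E m_{j_0}\le C\min\{M,1/t\}.
\end{equation}

At most one step occurs in $(k\tau,t]$. By Corollary~\ref{c:time}, the bracket in \eqref{e:tele} is therefore bounded by
\[
1/N+C\,\E\sqrt{m_k\tau}+C\tau\le C\,\E m_{j_0}/N\le C\eps_t .
\]
Terms with $j<j_0$ occur only if $1/t<M\le N$, and they have $r_j\ge t/2$. By \eqref{e:far}, their sum is bounded by $C(\eta+1/N)+C(Nt)^{-2}\le C\eps_t$.

For $j\ge j_0$ we use \eqref{e:near} and $m_j\le m_{j_0}$. The first terms of \eqref{e:near} add up to at most $C(\eta+1/N)(t\,\E m_{j_0})^{1/2}$. The second terms add up to at most $C\,\E m_{j_0}/N$, by Lemma~\ref{l:occ}. So do the third terms, because $\sum_{l\ge1}\chi(l/m)\le4m$. In view of \eqref{e:mj0}, this proves the theorem under (I1).

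Under (I2) it remains to estimate $(\Lambda^N_0-\Lambda_0)(P_t\phi)$. Let $\sigma_1,\dots,\sigma_N$ be i.i.d.\ with law $\lambda$. A sample of size $n$ from their empirical measure is $(\sigma_{I_1},\dots,\sigma_{I_n})$, with independent uniform indices. Replace $\sigma_{I_i}$ by a fresh sample from $\lambda$ whenever $I_i$ repeats an earlier index. The resulting vector has law $\lambda^{\otimes n}$, and each coordinate is changed with probability at most $n/N$. By \eqref{e:P} and Lemma~\ref{l:death},
\[
|(\Lambda^N_0-\Lambda_0)(P_t\phi)|\le\min\{1,\E n_t/N\}\le C\eps_t.\qedhere
\]
\end{proof}

\begin{corollary}\label{c:approx}
Assume {\rm(I1)} or {\rm(I2)}. For $0<t\le4$ and $\phi\in C(\Pp)$, we have $|R_t(\phi)|\le C\omega(\eps_t)\|\phi\|_\omega$.
\end{corollary}

\begin{proof}
Let $\|\phi\|_\omega\le1$ and set
\[
\phi_1(\lambda)=\inf_{\lambda'\in\Pp}\Big\{\phi(\lambda')+\frac{\omega(\eps_t)}{\eps_t}\di_\TV(\lambda,\lambda')\Big\}.
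\]
Since $\Pp$ is compact and $\di_\TV$ is lower semicontinuous, $\phi_1$ is lower semicontinuous, hence Borel. Its Lipschitz constant for $\di_\TV$ is at most $\omega(\eps_t)/\eps_t$. By \eqref{e:omega}, $0\le\phi-\phi_1\le\omega(\eps_t)$. We apply Theorem~\ref{t:approx} to $\phi_1$. For the rest we use $|R_t(\phi-\phi_1)|\le C\|\phi-\phi_1\|_\infty$, which follows from \eqref{e:Bsup}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:well}}\label{s:well}

Existence on every $[0,T]$ is part of \cite[Theorem~3.9]{ADMOS}, recalled in the Introduction.

\smallskip
\paragraph{\bf Step 1: The mild form.}
Let $\Lambda$ be a solution and let $p\in\mathcal A$. Testing with products of $p$ and a function of time, we see that $t\mapsto\Lambda_t(p)$ is $C^1$, with derivative $\Lambda_t(Lp+\gamma Dp[b])$.

The function $p$ lies in a finite-dimensional $L$-invariant subspace of $\mathcal A$. Indeed, for $p=\prod_{i\le n}\lambda(g_i)$ one can take the span of the functions $\prod_{I\in\mathcal I}\lambda(\prod_{i\in I}g_i)$, where $\mathcal I$ ranges over the partitions of $\{1,\dots,n\}$. On this subspace $P_r=e^{rL}$. Thus $s\mapsto\Lambda_s(P_{t-s}p)$ has derivative $\gamma\Lambda_s(B_{t-s}p)$. By density and \eqref{e:Bsup},
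\begin{equation}\label{e:mild}
\Lambda_t(\phi)=\Lambda_0(P_t\phi)+\gamma\int_0^t\Lambda_s(B_{t-s}\phi)\,\di s\qquad\text{for all }\phi\in C(\Pp).
\end{equation}

\paragraph{\bf Step 2: Uniqueness.}
Let $B^{*1}=B$ and $B^{*(k+1)}_r=\int_0^rB_sB^{*k}_{r-s}\,\di s$. By \eqref{e:Bsup}, for $r\le T$ the norm of $B_r^{*k}$ on $C(\Pp)$ is at most $C_T^kr^{k/2-1}/\Gamma(k/2)$. We may therefore define
\[
Z_r=\sum_{k\ge1}\gamma^kB^{*k}_r,\qquad S_t=P_t+\int_0^tP_sZ_{t-s}\,\di s .
\]
When \eqref{e:mild} is iterated, the remainder tends to zero by the same bound. We obtain $\Lambda_t(\phi)=\Lambda_0(S_t\phi)$. This proves uniqueness, and shows that the solutions on different intervals $[0,T]$ are consistent.

The same argument, applied to the shifted curve, gives $\Lambda_{s+t}(\phi)=\Lambda_s(S_t\phi)$. Taking $\Lambda_0=\delta_\lambda$, we conclude that $(S_t)$ is a Markov semigroup on $C(\Pp)$. It is strongly continuous, because
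\begin{equation}\label{e:SP}
\|S_t\phi-P_t\phi\|_\infty\le C\sqrt t\,\|\phi\|_\infty\qquad(t\le1).
\end{equation}

\paragraph{\bf Step 3: Regularity and stability.}
Let $\|\cdot\|_*=\|\cdot\|_{\omega,\rho}$. By Lemma~\ref{l:modulus},
\begin{equation}\label{e:H1}
\|P_r\phi\|_*\le C\|\phi\|_*,\qquad\|B_r\phi\|_*\le Cr^{-1/2}\|\phi\|_*\qquad(r\le4).
\end{equation}
Estimating the series term by term, we get
\begin{equation}\label{e:Z}
\|Z_r\phi\|_*\le Cr^{-1/2}\|\phi\|_*,\qquad\|S_r\phi\|_*\le C\|\phi\|_*\qquad(r\le4).
\end{equation}
Hence $\|S_t\phi\|_*\le Ce^{Ct}\|\phi\|_*$ for all $t$. The test functions in \eqref{e:dual} satisfy $\|\phi\|_*\le2$. An optimal coupling of $\Lambda_0$ and $\Lambda_0'$ and Jensen's inequality now give the stability estimate. \qed

\medskip
We record a smoothing property for later use. Suppose that \eqref{e:H1} holds and that $\|P_r\phi\|_*\le Cr^{-q}\|\phi\|_\infty$ for $r\le1$, with $q\in\{1,4\}$. Then
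\begin{equation}\label{e:smooth}
\|S_t\phi\|_*\le C(t\wedge1)^{-q}\|\phi\|_\infty\qquad(t>0).
\end{equation}
By the semigroup property it suffices to consider $t\le1$. The $k$-th term of $S_t$ is the integral of $\gamma^kP_{r_0}B_{r_1}\cdots B_{r_k}$ over $r_0+\dots+r_k=t$. Some $r_i$ is at least $t/(k+1)$. We estimate the factors to its right in $\|\cdot\|_\infty$, and those to its left in $\|\cdot\|_*$. The $i$-th factor is estimated from $\|\cdot\|_\infty$ to $\|\cdot\|_*$, using $B_r=B_{r/2}P_{r/2}$ if $i\ge1$. The $k$-th term is thus bounded by
\[
C^{k+1}\Big(\frac{k+1}t\Big)^q\frac{t^{k/2}}{\Gamma(k/2+1)}\,\|\phi\|_\infty,
\]
and summing over $k$ gives \eqref{e:smooth}. By Lemma~\ref{l:modulus}, this applies to $\|\cdot\|_\omega$ with $q=1$.

\subsection{Proof of Theorem~\ref{t:main}}

By \eqref{e:dual} and \eqref{e:interp}, it suffices to estimate $\mathsf e_t:=\bL_t-\Lambda_t$ on continuous functions $\phi$ that are bounded by $1$ and $1$-Lipschitz for $\di_\TV$. These satisfy $\|\phi\|_\omega\le2$.

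\smallskip
\paragraph{\bf Step 1: Bounded times.}
Let $t\le4$. By \eqref{e:mild}, for every $\psi\in C(\Pp)$ we have $\mathsf e_t(\psi)=R_t(\psi)+\gamma\int_0^t\mathsf e_s(B_{t-s}\psi)\,\di s$. Iterating as above,
\begin{equation}\label{e:error}
\mathsf e_t(\psi)=R_t(\psi)+\int_0^tR_s(Z_{t-s}\psi)\,\di s .
\end{equation}
By Corollary~\ref{c:approx} and \eqref{e:Z}, the integral is bounded by $C\|\psi\|_\omega$ times
\[
\int_0^t\frac{\omega(\eps_s)}{\sqrt{t-s}}\,\di s\le\frac2{\sqrt t}\int_0^t\omega(\eps_s)\,\di s .
\]
The inequality holds because $\omega(\eps_s)$ is nonincreasing in $s$ and $(t-s)^{-1/2}$ is increasing. Taking $\psi=\phi$ and using Theorem~\ref{t:approx} for $R_t(\phi)$, we obtain \eqref{e:main} for $t\le4$. If we use Corollary~\ref{c:approx} for $R_t(\psi)$ instead, we obtain
\begin{equation}\label{e:block}
|\mathsf e_t(\psi)|\le C\mathcal E\|\psi\|_\omega\qquad(1\le t\le4).
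\end{equation}

\paragraph{\bf Step 2: Large times.}
Let $t>4$ and $\ell=\tau\lceil1/\tau\rceil\in[1,2]$. Choose $n\ge1$ with $t-n\ell\in[\ell,2\ell)$. Set $s_j=j\ell$ for $j\le n$, $s_{n+1}=t$, and $\phi_j=S_{t-s_j}\phi$. By \eqref{e:smooth}, $\|\phi_j\|_\omega\le C$ for $j\le n$, and the same is true of $\phi_{n+1}=\phi$. We have
\[
\mathsf e_t(\phi)=\mathsf e_\ell(\phi_1)+\sum_{j=1}^n\Big[\bL_{s_{j+1}}(\phi_{j+1})-\bL_{s_j}(S_{s_{j+1}-s_j}\phi_{j+1})\Big].
\]
In the $j$-th bracket, condition on the state at time $s_j$. We obtain the error between the chain and the equation, both restarted from that state. This is the situation (I1) with the same $M$, so \eqref{e:block} applies. The error vanishes if the state is a Dirac mass, since both evolutions are then constant. By Lemma~\ref{l:atoms},
\[
|\mathsf e_t(\phi)|\le C\mathcal E\Big(1+\sum_{j\ge1}\PP(m_{j\ell/\tau}>1)\Big)\le C\mathcal E .
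\]
This proves \eqref{e:main}. The last assertion of the theorem follows from $\eps_1\le2\omega(\eps_1)\le2\mathcal E$. \qed

\subsection{Proof of Theorem~\ref{t:games}}

Here \eqref{e:pi} holds with $\omega(x)=x$. For $\psi\in C(\Pp)$ of class $C^4$ on every finite simplex $\Delta$, let
\[
\|\psi\|_*=\sup_\Delta\sum_{j=0}^4|\psi|_j .
\]

\paragraph{\bf Step 1: Smoothing.}
By Lemma~\ref{l:der}, $\|P_r\psi\|_*\le C\|\psi\|_*$ and $\|P_r\psi\|_*\le Cr^{-4}\|\psi\|_\infty$ for $r\le4$. On each $\Delta$ the field $b$ is a cubic polynomial, and its derivatives are bounded by $C$ for the norm $|\cdot|$.

Differentiate $B_r\psi=DP_r\psi[b]$ up to four times. Every term contains at most four derivatives of $P_r\psi$, except $D^5P_r\psi[v_1,\dots,v_4,b]$. Since $|b(\lambda)|_\lambda\le2K$, Lemma~\ref{l:der} with $j=4$ and $k=5$ bounds this term by $Cr^{-1/2}|\psi|_4\prod_i|v_i|$. Thus \eqref{e:H1} holds for the present norm. The arguments of Section~\ref{s:well}, with the integrals converging in each $C^4(\Delta)$, give \eqref{e:Z} and also \eqref{e:smooth} with $q=4$.

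\smallskip
\paragraph{\bf Step 2: Smooth test functions.}
We claim that
\begin{equation}\label{e:smootherr}
|\mathsf e_s(\psi)|\le C(\eta+1/N)\|\psi\|_*\qquad(s\le1).
\end{equation}
By \eqref{e:error} and \eqref{e:Z}, it suffices to prove this bound for $R_s(\psi)$. Let $\|\psi\|_*\le1$. The first four derivatives of $P_r\psi$ are bounded by $C$. By the product rule, so are $LP_r\psi$, $\partial_r^2P_r\psi=L^2P_r\psi$, and $\partial_rB_r\psi=D(LP_r\psi)[b]$.

We repeat the proof of Lemma~\ref{l:step} with test function $\psi$. The right-hand sides of \eqref{e:T1} and \eqref{e:T2} become $CN^{-2}$ and $CN^{-4}$, and both time discretization errors are at most $C\tau^2$. Hence $|E_r|\le C\tau(\eta+1/N)$. The bracket in \eqref{e:tele} is bounded by $C/N$. This proves the claim under (I1).

Under (I2) we add the standard bound on the bias of a smooth function of an empirical measure (cf.~\cite{CST}). Let $\lambda$ have finite support and let $\sigma_l$ be i.i.d.\ with law $\lambda$. The measures $\frac1N\sum_{l\le i}\delta_{\sigma_l}+(1-\frac iN)\lambda$, $0\le i\le N$, form a martingale with increments of norm at most $2/N$. Taylor's formula at each step gives
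\[
\Big|\E P_s\psi\Big(\frac1N\sum_{l\le N}\delta_{\sigma_l}\Big)-P_s\psi(\lambda)\Big|\le\frac CN .
\]
The left-hand side is continuous in $\lambda$, so the bound holds on all of $\Pp$. Integrating against $\Lambda_0$ completes the proof of \eqref{e:smootherr}.

\smallskip
\paragraph{\bf Step 3: Conclusion.}
We may assume that $t_0\le1$. We may also assume that $\tau\le t_0/4$, since otherwise $N$ is bounded in terms of $t_0$, and $W_\TV\le1$. Pick $s\in\tau\mathbb N\cap[t_0/4,t_0/2]$. For $t\ge t_0$ and a test function $\phi$ for $W_\TV$ in \eqref{e:dual},
\[
(\Lambda^N_t-\Lambda_t)(\phi)=\mathsf e_s(S_{t-s}\phi)+\big[\Lambda^N_t(\phi)-\Lambda^N_s(S_{t-s}\phi)\big].
\]
By \eqref{e:smooth} and \eqref{e:smootherr}, the first term is bounded by $Ct_0^{-4}(\eta+1/N)$. In the second term we condition on the state at time $s$ and apply Theorem~\ref{t:main} with $M=m_{s/\tau}$. This gives the bound $C(\eta+\E m_{s/\tau}/N)$, and $\E m_{s/\tau}\le C/t_0$ by Lemma~\ref{l:atoms}. \qed

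\subsection{Proof of Theorem~\ref{t:sharp}}

On the present space $\|\lambda-\lambda'\|_{\rm BL}\ge\frac12\di_\TV(\lambda,\lambda')$, so it suffices to bound $W_\TV$ from below. Let
\[
H=\{1,\dots,\lfloor M/2\rfloor\},\qquad p(\lambda)=\lambda(H),\qquad\vartheta(\lambda)=\min_{\lambda'\in\Pp_N}\di_\TV(\lambda,\lambda').
\]
Both $p$ and $\vartheta$ are $1$-Lipschitz for $\di_\TV$, and $p(\lambda^0)\in[\frac16,\frac56]$.

\smallskip
\paragraph{\bf Step 1: The solution stays away from the lattice.}
We claim that there are $A\ge1$, $t_1\le1$, and $c>0$ such that, for every payoff with $|\pi|\le1$,
\begin{equation}\label{e:away}
\Lambda_s\big(\{\vartheta\ge c\,\eps_s,\ \tfrac1{12}\le p\le\tfrac{11}{12}\}\big)\ge\tfrac12\qquad\text{for }s\in[A/N,t_1].
\end{equation}
Let $X$ be the random measure in \eqref{e:P}, with $\lambda=\lambda^0$ and $n=n_s$. By \eqref{e:SP}, its law is within $C\sqrt s$ of $\Lambda_s$ in total variation. Let $R$ be the number of atoms of $X$. We exclude four events.

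First, by Lemma~\ref{l:death}, the event $n_s\notin[1/(2s),N]$ has probability at most $Cs+e^{2-A}$.

Second, $Lp=0$ and $L(p^2)=2p(1-p)\le1/2$. Thus $p(X)$ has mean $p(\lambda^0)$ and variance at most $s/2$. The event $p(X)\notin[\frac1{12},\frac{11}{12}]$ therefore has probability at most $72s$. Outside this event, $R\ge2$.

Third, condition on $n_s=n$ and let $k=\lfloor\min\{M,n\}/16\rfloor$. The event $R\le k$ is empty if $k=0$. Otherwise its probability is at most
\[
\binom Mk\Big(\frac{2k}M\Big)^n\le(2e)^k8^{k-n}\le2^{-n}.
\]

Fourth, condition on $n\le N$ and on $x_1,\dots,x_n$, with $R\ge2$. Each positive weight of $X$ has a ${\rm Beta}(i,n-i)$ law for some $1\le i<n$. Its density $f$ is unimodal and bounded by $n$. Each superlevel set of $f$ is an interval $I$, which contains at most $N|I|+1$ points of any translate of $\mathbb Z/N$. Hence $\sum_{l\in\mathbb Z}f(u+l/N)\le N+n\le2N$ for all $u$. It follows that the weight is within $1/(100N)$ of $\mathbb Z/N$ with probability at most $1/25$. By Markov's inequality, this happens for more than half of the $R$ weights with probability at most $2/25$. Otherwise $\vartheta(X)\ge R/(400N)$.

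Outside these four events, $X$ belongs to the set in \eqref{e:away}, for an absolute constant $c$. Taking $A$ large and $t_1$ small proves the claim.

\smallskip
\paragraph{\bf Step 2: Proof of (i).}
For $t\in\tau\mathbb N$ we have $\Lambda^N_t(\vartheta)=0$, whereas $\Lambda_t(\vartheta)\ge c\,\eps_t$ by \eqref{e:away}.

\smallskip
\paragraph{\bf Step 3: Proof of (ii).}
Take
\[
\pi_\lambda(\sigma)=\mathbf 1_H(\sigma)\,\omega(\vartheta(\lambda)).
\]
By subadditivity of $\omega$, this payoff satisfies \eqref{e:pi} with $K=1$. It vanishes on $\Pp_N$. The Moran process is therefore neutral, and $\Lambda^N_t(p)=p(\lambda^0)$ for all $t$. On the other hand, for $t\ge1$ the equation and \eqref{e:away} give
\[
\Lambda_t(p)-p(\lambda^0)=\gamma\int_0^t\Lambda_s\big(p(1-p)\,\omega(\vartheta)\big)\,\di s\ge c\int_{A/N}^{t_1}\omega(\eps_s)\,\di s .
\]
It remains to compare the last integral with $\mathcal E$. We may assume $N_0\ge2A/t_1$. On $(0,2A/N]$ we have $\frac M{2AN}\le\eps_s\le\frac MN$, so that
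\[
\int_0^{A/N}\omega(\eps_s)\,\di s\le2A\int_{A/N}^{2A/N}\omega(\eps_s)\,\di s .
\]
By monotonicity, $\int_0^{t_1}\omega(\eps_s)\,\di s\ge t_1\mathcal E$. Hence $\int_{A/N}^{t_1}\omega(\eps_s)\,\di s\ge t_1\mathcal E/(1+2A)$. \qed

\subsection{Proof of Corollary~\ref{c:uniform}}

Let $t_N\to t<\infty$. We first show that $\Lambda^N_{t_N}\to\Lambda_t$ weakly.

Suppose that $t>0$. Apply Theorem~\ref{t:main}, with $M=N$, to the solution starting from $\Lambda_0^N$. The right-hand side of \eqref{e:main} at time $t_N$ tends to zero by dominated convergence. Moreover, $\Lambda^N_0(S_{t_N}\phi)\to\Lambda_0(S_t\phi)$ for every $\phi\in C(\Pp)$, by strong continuity. This gives the convergence.

Suppose that $t=0$. For $p\in\mathcal A$, a second order expansion in \eqref{e:Q} gives $|Qp-p|\le C_p\tau$. Hence $|\Lambda^N_{t_N}(p)-\Lambda^N_0(p)|\le C_p(t_N+1/N)\to0$, and the convergence follows from the density of $\mathcal A$.

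Thus $W_1(\Lambda^N_t,\Lambda_t)\to0$ locally uniformly in $t$. By Lemma~\ref{l:atoms}, $W_1(\Lambda^N_t,\Lambda^N_T)\le Ce^{-cT}$ for $t\ge T$. Passing to the limit, the same bound holds for $\Lambda$. Therefore
\[
\limsup_{N\to\infty}\ \sup_{t\ge0}W_1(\Lambda^N_t,\Lambda_t)\le Ce^{-cT}
\]
for every $T$, and we let $T\to\infty$. \qed

\end{document}
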